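\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\NE}{\mathrm{ne}_2}
\newcommand{\SE}{\mathrm{se}_2}
\newcommand{\cro}{\mathrm{cros}_2}
\newcommand{\nest}{\mathrm{nest}_2}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Ascents and descents in moon polyominoes]{A short proof of
Kasraoui's formula for ascents and descents in 01-fillings of moon
polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kasraoui's product formula for the joint distribution of
increasing and decreasing sequences of length $2$ in fillings of moon
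polyominoes, and hence the symmetry of this distribution, by a short
induction which erases one $1$ at a time and leaves the polyomino
unchanged.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of a theorem of
Kasraoui~\cite{Ka} on chains of length $2$ in $01$-fillings of moon
polyominoes. We show that the usual induction for counting words by
inversions proves the whole theorem, provided that each step is taken
at the correct end of the polyomino.

The theorem grew out of the study of crossings and nestings. In a
simple graph $G$ on $\{1,\ldots,n\}$, two edges $(a,b)$ and $(a',b')$
\emph{cross} if $a<a'<b<b'$ and \emph{nest} if $a<a'<b'<b$. Let
$\cro(G)$ and $\nest(G)$ count such pairs. De
Sainte-Catherine~\cite{Sai} found that the two statistics have the same
distribution on matchings. The stronger identity
\begin{equation}\label{eq:graphs}
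\sum_G p^{\cro(G)}q^{\nest(G)}=\sum_G p^{\nest(G)}q^{\cro(G)}
\end{equation}
is due to Klazar and Noy (see~\cite{Kl}) for matchings, to Kasraoui and
Zeng~\cite{KaZe} for set partitions, and to Chen, Wu and Yan~\cite{CWY}
for linked partitions.

Krattenthaler~\cite{Kr} treated crossings and nestings as chains in
fillings of Ferrers shapes, and Rubey~\cite{Ru} studied the longest
chains in fillings of moon polyominoes. In the latter setting
Kasraoui~\cite{Ka} generalized~\eqref{eq:graphs} and expressed the
distribution as a product of $p,q$-Gaussian coefficients. His proof
splits the polyomino into two parts, attaches a rectangle to each row,
colors cells in these rectangles, encodes the colored filling
bijectively by a sequence of compositions, and evaluates a sum over
compositions. Chen, Wang, Yan and Zhao~\cite{CWYZ} used the same
encoding to extend the formula to mixed statistics. Phillipson, Yan and
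Yeh~\cite{PYY} extended the symmetry to layer polyominoes, whose columns
may have holes, and proved that the distribution is invariant under
permutations of the rows.

The proof below needs no coloring, encoding or rearrangement of rows,
and it assumes no enumerative result, not even for rectangles. Take the
shorter of the two outermost nonempty columns. The numbers of increasing
and decreasing pairs containing its $1$ depend only on the row of that
$1$ and on the row sums. Erasing this $1$ therefore gives a recurrence,
which the product is easily seen to satisfy.

Two classical ideas lie behind the argument. For a rectangle it becomes
the familiar proof, by removal of the first letter, of MacMahon's
inversion formula~\cite{Mac}. Handling columns from the shortest to the
longest is a standard device of rook theory~\cite{GJW,GR}.

\section{The main results}

Let $T$ be a finite arrangement of square cells, with rows
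$R_1,\ldots,R_s$ numbered downwards and columns $C_1,\ldots,C_t$
numbered from the left. We say that $R_i$ \emph{meets} $C_j$ if the cell
$(i,j)$ belongs to $T$. Two rows are \emph{comparable} if one of them
meets every column that the other meets, and likewise for columns. The
rows are pairwise comparable if and only if the columns are, since both
conditions forbid having $(i,j),(k,l)\in T$ and $(i,l),(k,j)\notin T$.
We call $T$ a \emph{moon polyomino} if these conditions hold and no row
or column has a hole.

A \emph{$01$-filling} $F$ puts a $0$ or a $1$ in every cell of $T$.
Consider two $1$'s, in different rows and columns, which span a
rectangle contained in $T$. They form an \emph{ascent} if the right one
is the higher, and a \emph{descent} otherwise. The numbers of ascents
and descents are written $\NE(F)$ and $\SE(F)$. As there are no holes,
\begin{equation}\label{eq:corners}
\text{a rectangle lies in $T$ if and only if its four corner cells do.}
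\end{equation}

Write $\N^c(T)$ for the set of fillings in which no column has two
$1$'s, $\N^r(T)$ for the set in which no row has two $1$'s, and $\N(T)$
for their intersection.

\begin{thm}[Kasraoui {\cite[Theorem 2.1]{Ka}}]\label{thm:sym}
If $T$ is a moon polyomino and $\mathcal B$ is one of $\N(T)$,
$\N^c(T)$, $\N^r(T)$, then
\[
\sum_{F\in\mathcal B}p^{\NE(F)}q^{\SE(F)}
=\sum_{F\in\mathcal B}p^{\SE(F)}q^{\NE(F)}.
\]
\end{thm}

The full form of the theorem prescribes all row and column sums. Let
$\mm=(m_1,\ldots,m_s)$ and $\nn=(n_1,\ldots,n_t)$ be sequences of
nonnegative integers, and let $A\subseteq\{1,\ldots,t\}$ and
$B\subseteq\{1,\ldots,s\}$ satisfy
\begin{equation}\label{eq:compat}
m_1+\cdots+m_s=t-|A|,\qquad n_1+\cdots+n_t=s-|B|.
\end{equation}
The class $\N^c(T,\mm;A)$ consists of the fillings in $\N^c(T)$ with row
sums $\mm$ in which the columns without a $1$ are exactly those indexed
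by $A$. The class $\N^r(T,\nn;B)$ is defined in the same way, with rows
and columns exchanged. Condition~\eqref{eq:compat} just counts the $1$'s
in two ways, so every nonempty class satisfies it. It is tacit
in~\cite{Ka} and explicit in~\cite{CWYZ}.

Let $r_i$ be the length of $R_i$, and $a_i$ the number of its cells in
columns indexed by~$A$. Let $c_j$ be the length of $C_j$, and $b_j$ the
number of its cells in rows indexed by~$B$. Fix a total order $\prec$ on
the row indices in which shorter rows precede longer ones, and likewise
on the column indices. Ties may be broken arbitrarily, so the orders
used in~\cite{Ka} are allowed. Put
\[
h_i=r_i-a_i-\sum_{k\prec i}m_k,\qquad
h'_j=c_j-b_j-\sum_{l\prec j}n_l.
\]
Square brackets will always denote $p,q$-analogues:
\[
[r]=\sum_{x=0}^{r-1}p^xq^{r-1-x},\qquad [r]!=[1][2]\cdots[r],\qquad
\gauss{h}{m}=\frac{[h]!}{[m]!\,[h-m]!},
\]
where the last expression is taken to be $0$ unless $0\le m\le h$.

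\begin{thm}[Kasraoui {\cite[Theorem 2.2]{Ka}}]\label{thm:dist}
For every moon polyomino $T$ and all $\mm,A,\nn,B$ as above,
\begin{align}
\sum_{F\in\N^c(T,\mm;A)}p^{\NE(F)}q^{\SE(F)}
 &=\prod_{i=1}^s\gauss{h_i}{m_i},\label{eq:main}\\
\sum_{F\in\N^r(T,\nn;B)}p^{\NE(F)}q^{\SE(F)}
 &=\prod_{j=1}^t\gauss{h'_j}{n_j}.\label{eq:main'}
\end{align}
\end{thm}

The transposition $(i,j)\mapsto(j,i)$ preserves moon polyominoes,
ascents and descents, so \eqref{eq:main'} follows from~\eqref{eq:main}.
Each $[r]$ is symmetric in $p$ and $q$, and therefore so are both
products.

\begin{cor}\label{cor:union}
The pair $(\NE,\SE)$ has a symmetric distribution on every union of
classes $\N^c(T,\mm;A)$, and on every union of classes $\N^r(T,\nn;B)$.
\end{cor}

This contains Theorem~\ref{thm:sym}. Indeed, $\N^c(T)$ and $\N^r(T)$ are
the disjoint unions of all the classes of the respective kind, and
$\N(T)$ is the union of the classes $\N^c(T,\mm;A)$ with
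$\mm\in\{0,1\}^s$. One may also fix the total number of $1$'s.

Section~3 recalls how \eqref{eq:graphs} follows. Section~4 contains the
entire proof of Theorem~\ref{thm:dist}, and Section~5 records two
by-products of that proof.

\section{Crossings and nestings in linked partitions, set partitions and
matchings}

We follow~\cite[Section 3]{Ka}. Take the triangular moon polyomino with
cells $(b,a)$, $1\le a<b\le n$, and record an edge $(a,b)$ by a $1$ in
row $b$ and column $a$. Nestings become ascents and crossings become
descents. Let $S\subseteq\{1,\ldots,n-1\}$ and $m_2+\cdots+m_n=|S|$.
Then \eqref{eq:main} reads
\[
\sum_G p^{\nest(G)}q^{\cro(G)}=\prod_{b=2}^n\gauss{h_b}{m_b},
\qquad h_b=|\{a\in S:a<b\}|-\sum_{2\le k<b}m_k.
\]
The sum is over the graphs whose edges have distinct left endpoints,
forming the set $S$, and in which $b$ is the right endpoint of $m_b$
edges. Without further restriction these graphs are the mirror images of
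linked partitions. If all $m_b\le1$ they are set partitions, and if
moreover every vertex has degree $1$ they are matchings. Summing over
the relevant $S$ and $\mm$ gives \eqref{eq:graphs} in all three cases.

\section{Proof of Theorem~\ref{thm:dist}}

The polyomino $T$ and the order $\prec$ remain fixed. Write $D(\mm,A)$
for the sum in~\eqref{eq:main} and $P(\mm,A)$ for the product. We prove
$D=P$ by induction on the number $N=t-|A|$ of $1$'s. If $N=0$, there is
only the zero filling and $h_i=m_i=0$ for all $i$, so $D=P=1$. From now
on $N\ge1$.

\subsection{Preliminaries}
Call a column \emph{occupied} if its index is not in $A$. Of the
leftmost and the rightmost occupied columns, let $C_j$ be the shorter
(either one in case of a tie). Put
\[
I=\{i: R_i\text{ meets }C_j\},\qquad M=\sum_{i\in I}m_i.
\]

\begin{lem}\label{lem:full}
If $i\in I$, then $R_i$ meets every occupied column.
\end{lem}

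\begin{proof}
By comparability $R_i$ meets both outermost occupied columns, and it has
no hole.
\end{proof}

List $I$ from top to bottom if $C_j$ is the leftmost occupied column,
and from bottom to top otherwise. Let $u_i$ be the sum of the $m_k$ over
the indices $k$ listed before $i$, and $v_i$ the sum over those listed
after $i$. Cutting the $M$ terms of $[M]$ into consecutive blocks of
sizes $m_i$ gives
\begin{equation}\label{eq:blocks}
[M]=\sum_{i\in I,\ m_i>0}p^{u_i}q^{v_i}\,[m_i].
\end{equation}

\subsection{A recurrence for $01$-fillings}
Suppose that the $1$ of $C_j$ is in the cell $(i,j)$, and consider
another $1$, in a cell $(k,l)$ with $k\ne i$. The corner $(i,l)$ lies in
$T$ by Lemma~\ref{lem:full}, and the corner $(k,j)$ lies in $T$ exactly
when $k\in I$. So the two $1$'s form an ascent if $k$ is listed before
$i$, a descent if $k$ is listed after $i$, and neither if $k\notin I$.
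Thus the $1$ of $C_j$ belongs to exactly $u_i$ ascents and $v_i$
descents.

Erasing it leaves an arbitrary filling in
$\N^c(T,\mm-\ee_i;A\cup\{j\})$, where $\ee_i$ is the $i$-th unit
vector. Hence
\begin{equation}\label{eq:rec}
D(\mm,A)=\sum_{i\in I,\ m_i>0}p^{u_i}q^{v_i}\,D(\mm-\ee_i,A\cup\{j\}).
\end{equation}

\subsection{Proof of \eqref{eq:main}}
By comparability, a row meeting $C_j$ is longer than any row missing it.
So the elements of $I$ come last in the order $\prec$.

If $M=0$, then $D(\mm,A)=0$ by~\eqref{eq:rec}. Since $N\ge1$, there are
row indices outside $I$; let $k$ be the last of them. As $R_k$ misses
the occupied column $C_j$, we have $h_k-m_k=r_k-a_k-N<0$. So
$P(\mm,A)=0$ too.

Now let $M>0$. For $k\in I$, Lemma~\ref{lem:full} gives $r_k-a_k=N$, so
that $h_k=\sum_{l\succeq k}m_l$. The factors indexed by $I$ therefore
telescope:
\[
P(\mm,A)=\frac{[M]!}{\prod_{k\in I}[m_k]!}\;
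\prod_{k\notin I}\gauss{h_k}{m_k}.
\]
This computation, with the same set $I$, also applies to each pair
$(\mm-\ee_i,A\cup\{j\})$ in~\eqref{eq:rec}, because the rows indexed by
$I$ still meet every occupied column. The factors with $k\notin I$ do
not change, since $R_k$ misses $C_j$ and $k\prec i$. Hence
\begin{equation}\label{eq:ratio}
P(\mm-\ee_i,A\cup\{j\})=\frac{[m_i]}{[M]}\,P(\mm,A).
\end{equation}
By \eqref{eq:rec}, the induction hypothesis, \eqref{eq:ratio}
and~\eqref{eq:blocks},
\[
D(\mm,A)=\frac{P(\mm,A)}{[M]}\sum_{i\in I,\ m_i>0}p^{u_i}q^{v_i}[m_i]
=P(\mm,A).
\]
This proves Theorem~\ref{thm:dist}.\qed

\medskip
As an illustration, take the example of~\cite[Section 2]{Ka}, in which
$\mm=(1,2,1,0,1)$ and $A=\{2\}$. One of its fillings is shown in
Figure~\ref{fig:ex}. We may take $j=1$, so that $I=\{2,3\}$ and $M=3$.
The $1$ of $C_1$ has weight $q$ if it lies in $R_2$ and weight $p^2$ if
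it lies in $R_3$. The recurrence gives
\[
D(\mm,A)=q\,[2]^2+p^2\,[2]=[2][3]=p^3+2p^2q+2pq^2+q^3.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=6mm,y=-6mm]
\fill[black!15] (0,1) rectangle (6,3);
\foreach \row/\lo/\hi in {1/3/4,2/1/6,3/1/6,4/2/5,5/2/4}{
  \foreach \col in {\lo,...,\hi}{
    \draw (\col-1,\row-1) rectangle (\col,\row);}}
\foreach \row/\col in {1/3,2/5,2/6,5/4}{
  \node at (\col-0.5,\row-0.5) {\small $1$};}
\node[draw,circle,inner sep=1pt] at (0.5,2.5) {\small $1$};
\end{tikzpicture}
\caption{The rows indexed by $I$ are shaded. The circled $1$ is the one
to be erased; it belongs to two ascents.}\label{fig:ex}
\end{figure}

\section{Concluding remarks}

Running the induction to its end gives a second expression for the
distribution, with the numerator indexed by columns.

\begin{prop}
Suppose that $\N^c(T,\mm;A)$ is nonempty. List the $N$ occupied columns
by weakly increasing length, and let $M_d$ be the sum of the $m_i$ over
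the rows meeting the $d$-th of them. Then
\[
\sum_{F\in\N^c(T,\mm;A)}p^{\NE(F)}q^{\SE(F)}
=\frac{[M_1][M_2-1]\cdots[M_N-N+1]}{[m_1]!\,[m_2]!\cdots[m_s]!}.
\]
\end{prop}

\begin{proof}
Columns of equal length meet the same rows, so ties do not affect the
numbers $M_d$. Take a filling in the class and erase its $1$'s one by
one as in Section~4. By Lemma~\ref{lem:full}, the columns are emptied in
order of weakly increasing length, and the first $d-1$ erased $1$'s lie
in rows meeting the $d$-th column. So $M=M_d-d+1$ at step $d$.
By~\eqref{eq:ratio}, each step divides $P(\mm,A)\prod_i[m_i]!$ by $[M]$,
and the final value is $1$.
\end{proof}

The absence of holes in the columns was used only
in~\eqref{eq:corners}. Section~4 therefore proves the following
statement without any change.

\begin{prop}\label{prop:layer}
Let $T$ be a layer polyomino, that is, an arrangement of cells whose
rows are pairwise comparable and have no holes. In the definition of
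ascents and descents, require only that the four corners of the
rectangle lie in $T$. Then \eqref{eq:main} holds.
\end{prop}

The product in \eqref{eq:main} is unaffected when the rows are permuted
together with their sums. For fillings with at most one $1$ per column,
we thus recover the symmetry and the invariance found by Phillipson, Yan
and Yeh~\cite{PYY}.\footnote{Only the abstract of~\cite{PYY} was
available to us, so we compare with its results and not with the details
of its proofs.}

One such permutation accounts for a family of mixed statistics. Given a
set $S$ of rows, stack the rows outside $S$ in their original order,
followed by the rows of $S$ in reverse order. Two rows change their
relative position exactly when the upper one belongs to $S$. By
Proposition~\ref{prop:layer}, formula~\eqref{eq:main} therefore survives
if ascents and descents are interchanged for all pairs whose upper $1$
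lies in a row of $S$. After transposition, this is the theorem of Chen,
Wang, Yan and Zhao~\cite{CWYZ} on left-mixed statistics.

Finally, our proof establishes the symmetry by computing the
distribution. For an explicit involution exchanging $\NE$ and $\SE$, we
refer to~\cite[Section 5]{Ka}.

\end{document}
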